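\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\negs}{{\rm neg}}
\newcommand{\low}{{\rm low}}
\newcommand{\wgt}{{\rm wgt}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\ch}{{\rm ch}\,}
\newenvironment{Proof}{\noindent{\bf Proof}:\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Alternating sign matrices, Hall--Littlewood polynomials
and a positivity conjecture of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley conjectured that the Hall--Littlewood polynomial
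$P_\lambda(x_1,\ldots,x_n;-t)$ is Schur positive whenever consecutive
parts of $\lambda=(\lambda_1,\ldots,\lambda_n)$ differ by at least $2$.
We express its Schur coefficients as signed enumerations of alternating
sign matrices, and use this to disprove the conjecture for every
$n\geq10$. We then prove that it becomes true, for all $n$, when $2$ is
replaced by $4$. The second result comes from a vanishing theorem for
twisted differential forms on the flag variety, with a bound independent
of the rank. Both results hold for the symplectic group as well.
\end{abstract}

\section{Introduction}

Hall--Littlewood polynomials are obtained by symmetrising a
$t$--deformation of Weyl's denominator. If
$\lambda_1>\lambda_2>\cdots>\lambda_n$ then~\cite[Ch.~III]{M95}
\beq
P_\lambda(x;t)=\sum_{w\in S_n}
 w\biggl(x^\lambda\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\biggr),
\qquad x=(x_1,\ldots,x_n).
\label{I.1}
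\eeq
We call the differences $\lambda_i-\lambda_{i+1}$ the {\em gaps} of
$\lambda$. Makhlin conjectured that $P_\lambda(x;-t)$ has non-negative
coefficients if all the gaps are at least $2$. Stanley replied with the
stronger conjecture that it is then Schur positive, meaning that the
coefficient of each Schur function lies in
$\Z_{\geq0}[t]$~\cite{MO}. Both conjectures are recalled in the
recent paper of Bhattacharya, Dai, Hou and Tong~\cite{BDHT}. We use
one variable for each part of $\lambda$. Some such convention is needed,
since in four variables the coefficient of $x_1x_2x_3x_4$ in
$P_{(3,1)}(x;-t)$ is $(1+t)^2(3-t)$.

The coefficient of $t^p$ in $P_\lambda(x;-t)$ is the Euler
characteristic of a twisted bundle of $p$--forms on the flag variety,
so Schur positivity holds whenever these bundles have no higher
cohomology. Demailly~\cite{D88} proved such a vanishing theorem, but to
cover all $p$ it requires gaps of order $n$. When every gap equals $2$,
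computer calculations reported by Belmans and Smirnov~\cite{BS} show that
higher cohomology is absent for $n\leq5$ and appears at $n=6$. This does
not decide Stanley's conjecture, which concerns only the alternating
sum.

Our approach is through the identities that equate a deformed
denominator times a character with a weighted enumeration of
alternating sign matrices (ASMs). These go back to Tokuyama~\cite{T88}
and Okada~\cite{O93}. Hamel and King~\cite{HK05} obtained the symplectic
enumeration by matching each row of a U--turn ASM with a ribbon strip of
a shifted tableau. We apply this row-by-row description, in the general
linear case, to the Schur coefficients of $P_\lambda(x;-t)$. For one
family of coefficients only seven strips contribute, however large $n$
is, and the resulting recurrence shows that Stanley's conjecture is
false. For $n=10$, $\lambda=(20,18,\ldots,2)$ and
$\kappa=(12,12,11^6,10,10)$, the coefficient of $s_\kappa(x)$ in
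$P_\lambda(x;-t)$ is
\beq
t^{33}\,(6+12t-2t^2+5t^3+4t^4+3t^5+2t^6+2t^7+2t^8+t^9).
\label{I.2}
\eeq
In the opposite direction we prove, for every $n$, that
\beq
\hbox{$P_\lambda(x;-t)$ is Schur positive if all the gaps of $\lambda$
are at least $4$.}
\label{I.3}
\eeq
In particular Makhlin's conjecture holds for these $\lambda$. We know of
no earlier sufficient bound on the gaps that is independent of $n$, for
either kind of positivity. The least such bound for Schur positivity is
therefore $3$ or $4$. We do not determine which, nor do we settle
Makhlin's conjecture for smaller gaps.

Section~2 recalls the weighted enumeration of ASMs, and Section~3 relates
it to Hall--Littlewood polynomials. The counterexample is derived in
Section~4. Section~5 contains an inequality for inversions and the
vanishing theorem to which it leads, and the positivity results are
collected in Section~6.

\section{Alternating Sign Matrices}

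A {\em signature} of length $n$ is a sequence of integers
$\kappa_1\geq\cdots\geq\kappa_n$, and $|\kappa|$ denotes their sum. The
Schur function $s_\kappa(x)$ is in general a Laurent polynomial. Adding
$1$ to every part of $\kappa$ multiplies it by $x_1\cdots x_n$. The
following are Okada's generalised ASMs~\cite{O93}, with their columns
relabelled so that negative parts are allowed.

\begin{Definition}
Let $\kappa$ be a signature of length $n$. The set ${\cal A}^\kappa$
consists of the matrices $A=(a_{kq})$, with $1\leq k\leq n$ and $q\in\Z$,
that have finitely many non-zero entries and satisfy:
\beq
\begin{array}{ll}
({\rm A1})\quad&\hbox{the non-zero entries of each row are
 $1,-1,1,\ldots,-1,1$ in that order;}\\
({\rm A2})&\hbox{$a_{1q}+\cdots+a_{kq}\in\{0,1\}$ for all $k$ and $q$;}\\
({\rm A3})&\hbox{$a_{1q}+\cdots+a_{nq}=1$ if and only if $q=\kappa_i-i$
 for some $i$.}
\end{array}
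\eeq
\end{Definition}

For signatures $\kappa$ and $\sigma$ of lengths $k$ and $k-1$ we write
$\sigma\prec\kappa$ if $\kappa_i\geq\sigma_i\geq\kappa_{i+1}-1$ for all
$i<k$. In that case we put
\beq
\omega(\kappa/\sigma)=\prod_{i=1}^{k-1}\omega_i,\qquad
\omega_i=\begin{cases}
1&\hbox{if $\sigma_i=\kappa_i$},\\
u&\hbox{if $\sigma_i=\kappa_{i+1}-1$},\\
1+u&\hbox{otherwise}.
\end{cases}
\label{II.2}
\eeq
The sum of the first $k$ rows of $A\in{\cal A}^\kappa$ has its $1$'s in
columns $\kappa^{(k)}_i-i$, for a unique signature $\kappa^{(k)}$ of
length $k$. Condition (A1) says that successive sets of columns
interlace. Thus the elements of ${\cal A}^\kappa$ correspond bijectively
to chains
$\emptyset=\kappa^{(0)}\prec\kappa^{(1)}\prec\cdots\prec\kappa^{(n)}=\kappa$.
After a translation, the sets of columns are the shapes of nested
shifted diagrams, and each row of $A$ records one ribbon strip, as
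in~\cite{HK05}.

The factors $1+u$ along the chain correspond to the entries $-1$ of $A$,
whose number is denoted by $\negs(A)$. Let $\low(A)$ be the number of
factors $u$, and let $\wgt(A)$ be the vector with $k$th component
$|\kappa^{(k)}|-|\kappa^{(k-1)}|$. For example, displaying the columns
$q=-5,\ldots,0$ and writing $\ov m$ for $-m$,
\beq
A=\left[\begin{array}{rrrrrr}
0&0&0&0&0&1\\
0&0&1&0&0&0\\
1&0&\ov1&0&1&0\\
0&1&0&0&0&0
\end{array}\right]
\quad\Longleftrightarrow\quad
(1)\prec(1,\ov1)\prec(1,1,\ov2)\prec(1,1,\ov1,\ov1).
\label{II.3}
\eeq
Here $\negs(A)=1$, $\low(A)=1$ and $\wgt(A)=(1,\ov1,0,0)$.

The effect of a single row is given by the following form of Tokuyama's
theorem~\cite{T88}. We include its short proof.

\begin{Lemma}
Let $\kappa$ be a signature of length $n$. Then
\beq
s_\kappa(x_1,\ldots,x_n)\prod_{i<n}(1+ux_n/x_i)
=\sum_{\sigma\prec\kappa}\omega(\kappa/\sigma)\,
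 x_n^{|\kappa|-|\sigma|}\,s_\sigma(x_1,\ldots,x_{n-1}).
\label{II.4}
\eeq
\label{LemRow}
\end{Lemma}

\begin{Proof}
By the branching rule, $s_\kappa$ is the sum of
$x_n^{|\kappa|-|\tau|}s_\tau(x_1,\ldots,x_{n-1})$ over all $\tau$ with
$\kappa_i\geq\tau_i\geq\kappa_{i+1}$. By the Pieri rule, the product of
$s_\tau$ with $\prod_{i<n}(1+ux_n/x_i)$ is the sum of
$(ux_n)^{|\tau|-|\sigma|}s_\sigma$ over all signatures $\sigma$ with
$\tau_i-\sigma_i\in\{0,1\}$. For fixed $\sigma$ the parts $\tau_i$ may be
chosen independently. The choice $\tau_i=\sigma_i$ has weight $1$ and is
allowed when $\kappa_i\geq\sigma_i\geq\kappa_{i+1}$. The choice
$\tau_i=\sigma_i+1$ has weight $u$ and is allowed when
$\kappa_i-1\geq\sigma_i\geq\kappa_{i+1}-1$. Their sum is $\omega_i$.
\end{Proof}

Applying this to each row in turn gives the weighted enumeration
\beq
s_\kappa(x)\prod_{i<j}(1+ux_j/x_i)
=\sum_{A\in{\cal A}^\kappa}u^{\low(A)}(1+u)^{\negs(A)}x^{\wgt(A)}.
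\label{II.5}
\eeq

\section{Hall--Littlewood Polynomials}

It is convenient to treat $G=GL(n)$ and $G=Sp(2n)$ together. Weights are
elements of $\Z^n$, with standard basis $\epsilon_1,\ldots,\epsilon_n$.
The set $\Phi^+$ of positive roots consists of the
$\epsilon_i-\epsilon_j$ with $i<j$ for $GL(n)$, together with the
$\epsilon_i+\epsilon_j$ with $i\leq j$ for $Sp(2n)$. Let $N=|\Phi^+|$,
let $\rho$ be half the sum of the positive roots, and let $W$ be the Weyl
group, with sign character $\varepsilon$. For $S\subseteq\Phi^+$ let
$\langle S\rangle$ be the sum of the elements of $S$. For a Laurent
polynomial $f$ we put
\beq
J(f)=\sum_{w\in W}\varepsilon(w)\,w(x^\rho f)\Big/
     \sum_{w\in W}\varepsilon(w)\,x^{w\rho}.
\eeq
If $\kappa$ is dominant then $\chi_\kappa=J(x^\kappa)$ is the irreducible
character $s_\kappa(x)$ or $sp_\kappa(x)$. In the symplectic case we count
$\lambda_n$ among the gaps of $\lambda$.

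\begin{Definition}
Let all the gaps of $\lambda\in\Z^n$ be positive. The Hall--Littlewood
polynomial of $G$ specified by $\lambda$ is
\beq
P_\lambda(x;t)=J\Bigl(x^\lambda\prod_{\alpha\in\Phi^+}(1-tx^{-\alpha})\Bigr).
\label{III.2}
\eeq
For dominant $\kappa$ we write $m_{\lambda\kappa}(t)$ for the coefficient
of $\chi_\kappa$ in $P_\lambda(x;-t)$.
\end{Definition}

For $GL(n)$ this agrees with (\ref{I.1}), and $m_{\lambda\kappa}(t)$ is
unchanged when the same integer is added to all parts of $\lambda$ and
$\kappa$. Expanding the product in (\ref{III.2}) gives
\beq
m_{\lambda\kappa}(t)=\sum_{(w,S)}\varepsilon(w)\,t^{|S|},
\quad\hbox{summed over all $(w,S)$ with}\quad
\lambda+\rho-\langle S\rangle=w(\kappa+\rho).
\label{III.3}
\eeq
Signed formulae for these coefficients in type $A$ were studied by
Carbonara~\cite{C98}. The form that we need is the following, in which
$[x^\nu]f$ denotes the coefficient of $x^\nu$ in $f$.

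\begin{Theorem}
Let $G=GL(n)$, $\nu=\lambda-2\rho$ and $u=1/t$. Then
\begin{align}
t^{-N}m_{\lambda\kappa}(t)
&=[x^\nu]\ s_\kappa(x)\prod_{i<j}(1+ux_j/x_i)(1-x_j/x_i)\label{III.4}\\
&=\sum_{w\in S_n}\varepsilon(w)
 \sum_{\substack{A\in{\cal A}^\kappa\\ \wgt(A)=\nu+\rho-w\rho}}
 u^{\low(A)}(1+u)^{\negs(A)}.\label{III.5}
\end{align}
\label{ThmASM}
\end{Theorem}

\begin{Proof}
Since $x^{2\rho}=\prod_{i<j}x_i/x_j$ and
$(x_i/x_j)(1+tx_j/x_i)=t(1+ux_i/x_j)$, we have
\beq
t^{-N}P_\lambda(x;-t)=J\Bigl(x^\nu\prod_{i<j}(1+ux_i/x_j)\Bigr)
=\sum_{S\subseteq\Phi^+}u^{|S|}J(x^{\nu+\langle S\rangle}).
\label{III.6}
\eeq
The coefficient of $s_\kappa$ in $J(x^\gamma)$ is
$[x^{\gamma+\rho}]\sum_w\varepsilon(w)x^{w(\kappa+\rho)}$, which equals
$[x^\gamma]\,s_\kappa\prod_{i<j}(1-x_j/x_i)$. Taking
$\gamma=\nu+\langle S\rangle$ and summing over $S$ gives (\ref{III.4}).
Then (\ref{III.5}) follows from (\ref{II.5}) and Weyl's denominator
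formula $\prod_{i<j}(1-x_j/x_i)=\sum_w\varepsilon(w)x^{w\rho-\rho}$.
\end{Proof}

For $\lambda=2\rho=(3,1,\ov1,\ov3)$ the matrix in (\ref{II.3})
contributes $-u(1+u)$ to (\ref{III.5}). We shall also use the standard
reduction to a block of consecutive parts.

\begin{Lemma}
Let $G=GL(n)$ or $Sp(2n)$, and let $I$ be a set of $r$ consecutive
indices. Suppose that $\kappa$ is dominant, that $|\kappa|=|\lambda|$,
and that $\kappa_i=\lambda_i$ for $i\notin I$. Then
$m_{\lambda\kappa}(t)$ equals the coefficient $m_{\lambda'\kappa'}(t)$
for $GL(r)$, where $\lambda'$ and $\kappa'$ are the restrictions of
$\lambda$ and $\kappa$ to $I$.
\label{LemBlock}
\end{Lemma}

\begin{Proof}
Let $E$ be the span of the simple roots $\epsilon_i-\epsilon_{i+1}$ with
$i,i+1\in I$, so that $\lambda-\kappa\in E$. For any pair $(w,S)$ in
(\ref{III.3}) we have
\beq
\lambda-\kappa=(\lambda-w^{-1}\lambda)
 +\bigl(\rho-w^{-1}(\rho-\langle S\rangle)\bigr).
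\eeq
The vectors $\rho-\langle S\rangle$ are those of the form
$\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$, and $W$ permutes them. Hence
both summands on the right are sums of positive roots, and so both lie
in $E$.

Let $\varpi$ be a fundamental weight orthogonal to $E$. Then
$(\lambda,\varpi-w\varpi)=0$. Since $\varpi-w\varpi$ is a sum of positive
roots and the gaps of $\lambda$ are positive, $w$ fixes $\varpi$. This
holds for every such $\varpi$, so $w$ is a permutation of $I$. It follows
that $\langle S\rangle\in E$, and hence that $S\subseteq E$. Finally,
$\rho$ differs on $I$ from the corresponding vector for $GL(r)$ by a
constant. The two sums (\ref{III.3}) therefore have the same terms.
\end{Proof}

\section{The counterexample}

We now take $G=GL(n)$ and $\lambda=2\rho=(n-1,n-3,\ldots,1-n)$, all of
whose gaps are $2$. For a symmetric Laurent polynomial $F$ in $n$
variables put
\beq
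C_n(F)=[x^0]\ F\prod_{i<j}(1+ux_j/x_i)(1-x_j/x_i).
\eeq
By Theorem~\ref{ThmASM}, $m_{2\rho,\kappa}(t)=t^NC_n(s_\kappa)$ with
$u=1/t$. If $|\kappa|=0$, then removing the last row of each ASM by
Lemma~\ref{LemRow} and taking the constant term in $x_n$ gives
\beq
C_n(s_\kappa)=\sum_{\sigma\prec\kappa,\ |\sigma|\geq0}
(-1)^{|\sigma|}\,\omega(\kappa/\sigma)\,
C_{n-1}(\ov e_{|\sigma|}\,s_\sigma),
\label{IV.2}
\eeq
where $\ov e_k$ is the $k$th elementary symmetric function of
$x_1^{-1},\ldots,x_{n-1}^{-1}$.

For partitions $\alpha$ and $\beta$ let $[\alpha;\beta]$ be the signature
$(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)$ of the
appropriate length. For $n\geq3$ we put
\beq
f_n(u)=C_n(s_{[11;11]}),\qquad g_n(u)=C_n(s_{[11;2]}),\qquad
h_n(u)=C_n(s_{[1;1]}),
\eeq
where $11$ stands for the partition $(1,1)$. The signature $[11;11]$ does
not exist in length $3$. There we read $s_{[11;11]}$ as zero, so that
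$f_3=0$.

\begin{Theorem}
We have $f_3=0$, $f_4=2u^3$ and, for $n\geq5$,
\beq
f_n=u\,f_{n-1}+u^2(u-1)\,f_{n-2}+u^3+u^4+\cdots+u^n.
\label{IV.4}
\eeq
\label{ThmRec}
\end{Theorem}

\begin{Proof}
For $n=3$ and $\nu=0$ the eight terms of (\ref{III.6}) add up to
\beq
1+(u+u^2)\,s_{[1;1]}+u^2\,(s_{[2;11]}+s_{[11;2]})+u^3\,s_{[2;2]},
\eeq
the two terms in which $S$ is a single simple root being zero. Thus
$g_3=u^2$ and $h_3=u+u^2$.

Now let $n\geq4$, and let $\kappa$ be one of $[1;1]$, $[11;11]$ and
$[11;2]$. If $\sigma\prec\kappa$ then $\sigma_1,\sigma_2\leq1$ and all
other parts of $\sigma$ are at most $0$. Only seven such signatures have
$|\sigma|\geq0$. Their weights $\omega(\kappa/\sigma)$, read from
(\ref{II.2}), are listed below, where $v=1+u$ and an entry $0$ means that
$\sigma\not\prec\kappa$.
\beq
\begin{array}{c|ccccccc}
\kappa\ \backslash\ \sigma&[0;0]&[1;1]&[11;11]&[11;2]&[1;0]&[11;1]&[11;0]\\
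\hline
{[1;1]}   & v  & v   & 0  & 0 & 1 & 0 & 0\\
{[11;11]} & 0  & v   & v  & u & 0 & 1 & 0\\
{[11;2]}  & uv & v^2 & uv & v & v & v & 1
\end{array}
\eeq
For $n=4$ the column headed $[11;11]$ is absent and the other entries are
the same. The last three columns require the following instances of the
Pieri rule in $n-1$ variables:
\beq
\begin{array}{rcl}
\ov e_1\,s_{[1;0]}&=&1+s_{[1;1]},\\
\ov e_1\,s_{[11;1]}&=&s_{[1;1]}+s_{[11;11]}+s_{[11;2]},\\
\ov e_2\,s_{[11;0]}&=&1+s_{[1;1]}+s_{[11;11]}.
\end{array}
\eeq
Also $C_{n-1}(1)=1$, since no non-empty product of the ratios $x_j/x_i$
with $i<j$ is constant. Writing $f,g,h$ for $f_{n-1},g_{n-1},h_{n-1}$, we
obtain from (\ref{IV.2})
\begin{align}
h_n&=v+vh-(1+h)=u(1+h),\label{IV.8}\\
f_n&=vh+vf+ug-(h+f+g)=uf+(u-1)g+uh,\label{IV.9}\\
g_n&=uv+v^2h+uvf+vg-v(1+h)-v(h+f+g)+(1+h+f)\nonumber\\
   &=u^2(1+h+f).\label{IV.10}
\end{align}
The first of these gives $h_n=u+u^2+\cdots+u^{n-1}$, and the second gives
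$f_4=2u^3$. For $n\geq5$ the third gives
\beq
(u-1)\,g_{n-1}=u^2(u-1)\,f_{n-2}+u^n-u^2.
\eeq
Substituting this and $uh_{n-1}=u^2+\cdots+u^{n-1}$ into (\ref{IV.9})
yields (\ref{IV.4}).
\end{Proof}

The recurrence produces the following coefficients:
\beq
\begin{array}{c|rrrrrrrrrr}
 &u^3&u^4&u^5&u^6&u^7&u^8&u^9&u^{10}&u^{11}&u^{12}\\ \hline
f_4&2\\
f_5&1&3&1\\
f_6&1&2&2&4\\
f_7&1&2&2&1&7&1\\
f_8&1&2&2&2&2&6&5\\
f_9&1&2&2&2&3&4&1&11&1\\
f_{10}&1&2&2&2&3&4&5&\mathbf{-2}&12&6
\end{array}
\label{IV.12}
\eeq
For $n=10$ we have $N=45$, and $t^{45}f_{10}(1/t)$ is the polynomial
(\ref{I.2}). The partitions given there are obtained by adding eleven to
every part of $2\rho$ and of $[11;11]$.

\begin{Theorem}
Let $G=GL(n)$ or $Sp(2n)$. Suppose that $\lambda$ has positive gaps and
that ten consecutive parts of $\lambda$ are $c+9,c+7,\ldots,c-9$. Then
some $m_{\lambda\kappa}(t)$ has a negative coefficient. In particular,
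Stanley's conjecture is false for every $n\geq10$.
\label{ThmFalse}
\end{Theorem}

\begin{Proof}
Form $\kappa$ by replacing these ten parts by $c+1,c+1$, six parts equal
to $c$, and $c-1,c-1$. Then $\kappa$ is dominant, and by
Lemma~\ref{LemBlock} $m_{\lambda\kappa}(t)$ is the polynomial
(\ref{I.2}).
\end{Proof}

We do not claim that $n=10$ is the smallest case in which the conjecture
fails. The next result shows that the failure becomes severe as $n$
grows.

\begin{Corollary}
Let $M_n$ be the sum of the absolute values of the negative coefficients
of $f_n(u)$. Then $\limsup_{n\to\infty}M_n^{1/n}\geq\sqrt2$.
\label{CorExp}
\end{Corollary}

\begin{Proof}
Setting $u=1$ and $u=-1$ in Theorem~\ref{ThmRec} gives
\beq
f_n(1)=\frac{n(n-3)}2,\qquad
\sum_{n\geq3}f_n(-1)\,z^n=-\frac{z^4(2+z-2z^2)}{(1-z^2)(1+z+2z^2)}.
\label{IV.13}
\eeq
The zeros of $1+z+2z^2$ are non-real and of modulus $1/\sqrt2$, whereas
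those of the numerator are real. Hence $\limsup|f_n(-1)|^{1/n}=\sqrt2$.
It remains to note that $|f_n(-1)|\leq f_n(1)+2M_n$.
\end{Proof}

\section{Flag varieties}

The positive results rest on an elementary inequality. It is similar in
spirit to the bound of Diaconis and Graham~\cite{DG77} for the number of
inversions of a permutation in terms of its total displacement. For a
real sequence $b$, let $\inv(b)$ be the number of pairs $i<j$ with
$b_i<b_j$.

\begin{Lemma}
Let $a=(a_1,\ldots,a_m)$ and $b=(b_1,\ldots,b_m)$ be real sequences such
that, for all $i<j$, $a_i-a_j\geq3(j-i)-2$ and $b_i-b_j$ is a non-zero
integer. Then
\beq
2\,\inv(b)\leq\sum_{i=1}^m|a_i-b_i|.
\label{V.1}
\eeq
\label{LemInv}
\end{Lemma}

\begin{Proof}
The hypotheses are preserved when the same indices are deleted from $a$
and $b$, so we may use induction on $m$. The cases $m\leq1$ are trivial.
If $b_1$ is the largest entry of $b$, then the index $1$ lies in no
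inversion and we delete it.

Otherwise let $k$ be the last index with $b_k>b_1$, and let $r$ be the
number of $i$ with $b_1<b_i<b_k$. All such $i$ satisfy $1<i<k$, so
\beq
r\leq k-2\qquad\hbox{and}\qquad b_k-b_1\geq r+1.
\eeq
We count the inversions that involve $1$ or $k$. The pair $(1,k)$ is one
of them. An index $i>k$ has $b_i<b_1<b_k$ and contributes none. An index
with $1<i<k$ contributes two if $b_1<b_i<b_k$, and exactly one
otherwise. The total is $k-1+r$. On the other hand,
\begin{align}
|a_1-b_1|+|a_k-b_k|&\geq(a_1-a_k)+(b_k-b_1)\geq3k-4+r\nonumber\\
&=2(k-1+r)+(k-2-r)\geq2(k-1+r).
\end{align}
Deleting the indices $1$ and $k$ completes the induction.
\end{Proof}

Let $X=G/B$ be the complex flag variety, of dimension $N$, where $B$ is
the Borel subgroup whose roots are the negative roots. Each weight
$\gamma$ determines a line bundle $L(\gamma)$ on $X$. The homogeneous
bundle attached to a $B$--module is filtered by the line bundles of its
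weights. We use Bott's theorem~\cite{B57} in the following form. If
$\gamma+\rho$ is orthogonal to some root, then $L(\gamma)$ has no
cohomology. Otherwise it has cohomology only in degree
\beq
q(\gamma)=\#\{\alpha\in\Phi^+\,|\,(\gamma+\rho,\alpha)<0\}.
\eeq
In both cases $\sum_q(-1)^q\,\ch H^q(X,L(\gamma))=J(x^\gamma)$.

The tangent bundle $T$ of $X$ lies in an exact sequence
\beq
0\longrightarrow{\cal B}\longrightarrow
\mathfrak g\otimes{\cal O}_X\longrightarrow T\longrightarrow0,
\label{V.5}
\eeq
where $\mathfrak g$ is the Lie algebra of $G$. The weights of $T$ are the
positive roots, and those of $\cal B$ are $0$ and the negative roots.
Koszul complexes of such sequences are a standard tool for studying the
bundles $\Omega^p$ of $p$--forms; see Broer~\cite{Br97} and
Brion~\cite{Bri09} for vanishing in degrees $q>p$. Lemma~\ref{LemInv}
allows us to reach all degrees $q>0$.

\begin{Theorem}
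Let $G=GL(n)$ or $Sp(2n)$, and let all the gaps of $\lambda$ be at least
$4$. Then
\beq
H^q(X,\Omega^p\otimes L(\lambda))=0
\qquad\hbox{for all $p\geq0$ and $q>0$}.
\eeq
For $GL(n)$ it is enough that $\lambda_i-\lambda_j\geq4(j-i)-2$ for all
$i<j$.
\label{ThmVan}
\end{Theorem}

\begin{Proof}
Put $\nu=\lambda-2\rho$ and $d=N-p$, which we may assume to be
non-negative. Since $\Omega^N=L(-2\rho)$, we have
$\Omega^p\otimes L(\lambda)\cong\Lambda^dT\otimes L(\nu)$. The sequence
(\ref{V.5}) gives the exact Koszul complex
\beq
0\to S^d{\cal B}\to S^{d-1}{\cal B}\otimes\mathfrak g\to\cdots\to
{\cal B}\otimes\Lambda^{d-1}\mathfrak g\to
{\cal O}_X\otimes\Lambda^d\mathfrak g\to\Lambda^dT\to0.
\eeq
After tensoring this with $L(\nu)$ and breaking it into short exact
sequences, we see that it suffices to prove
\beq
H^q(X,S^k{\cal B}\otimes L(\nu))=0\qquad\hbox{for all $q>k\geq0$}.
\eeq
The bundle $S^k{\cal B}\otimes L(\nu)$ is filtered by line bundles
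$L(\gamma)$ for which $\nu-\gamma$ is a sum of at most $k$ positive roots,
with repetitions allowed. By Bott's theorem we need only show that
$q(\gamma)\leq k$ whenever $\gamma+\rho$ is orthogonal to no root.

Put $a=\nu+\rho=\lambda-\rho$ and $b=\gamma+\rho$. The absolute values of
the coordinates of any root add up to $2$, so
\beq
\sum_{i=1}^n|a_i-b_i|\leq2k.
\label{V.9}
\eeq
For $GL(n)$ we have $a_i-a_j=\lambda_i-\lambda_j-(j-i)\geq3(j-i)-2$ for
$i<j$. The differences $b_i-b_j$ are non-zero integers, and
$q(\gamma)=\inv(b)$. Lemma~\ref{LemInv} and (\ref{V.9}) then give
$q(\gamma)\leq k$.

For $Sp(2n)$ we have $\rho=(n,n-1,\ldots,1)$, and we use the sequences
\beq
\hat a=(a_1,\ldots,a_n,0,-a_n,\ldots,-a_1),\qquad
\hat b=(b_1,\ldots,b_n,0,-b_n,\ldots,-b_1).
\eeq
Successive entries of $\hat a$ decrease by at least $3$, and the entries
of $\hat b$ are distinct integers. Each root $\epsilon_i\pm\epsilon_j$
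with $i<j$ counted by $q(\gamma)$ accounts for two inversions of
$\hat b$, and each root $2\epsilon_i$ counted by $q(\gamma)$ accounts for
three. Hence
\beq
4\,q(\gamma)\leq2\,\inv(\hat b)\leq\sum_i|\hat a_i-\hat b_i|\leq4k,
\eeq
and again $q(\gamma)\leq k$.
\end{Proof}

This argument does not extend to gaps equal to $3$. In that case the
entries of $a$ decrease in steps of $2$, and (\ref{V.1}) fails for
$a=(4,2,0,\ov2,\ov4)$ and $b=(\ov2,\ov1,0,1,2)$, where its two sides are
$20$ and $18$.

\section{Positivity}

The weights of $\Omega^p\otimes L(\lambda)$ are the vectors
$\lambda-\langle S\rangle$ with $|S|=p$. Bott's theorem and (\ref{III.2})
therefore give the well-known formula
\beq
P_\lambda(x;-t)=\sum_{p,q}(-1)^q\,t^p\,\ch H^q(X,\Omega^p\otimes L(\lambda)).
\label{VI.1}
\eeq
Under the hypotheses of Theorem~\ref{ThmVan} only the terms with $q=0$
remain. This proves the corrected form of Stanley's conjecture.

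\begin{Theorem}
Let $G=GL(n)$ or $Sp(2n)$, and let all the gaps of $\lambda$ be at least
$4$. Then
\beq
P_\lambda(x;-t)=\sum_{p=0}^N t^p\,\ch H^0(X,\Omega^p\otimes L(\lambda)),
\eeq
so that $m_{\lambda\kappa}(t)\in\Z_{\geq0}[t]$ for every $\kappa$. For
$GL(n)$ it is enough that $\lambda_i-\lambda_j\geq4(j-i)-2$ for all $i<j$.
\label{ThmPos}
\end{Theorem}

Since characters have non-negative coefficients, we obtain Makhlin's
conjecture in the same range, together with its symplectic analogue.

\begin{Corollary}
Under the hypotheses of Theorem~\ref{ThmPos}, every coefficient of
$P_\lambda(x;-t)$ as a Laurent polynomial in $x_1,\ldots,x_n$ and $t$ is
non-negative.
\end{Corollary}

Theorem~\ref{ThmASM} turns the result into a statement about alternating
sign matrices.

\begin{Corollary}
Let $\kappa$ and $\nu$ be signatures of length $n$, and let all the gaps
of $\nu$ be at least $2$. Then
\beq
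\sum_{w\in S_n}\varepsilon(w)
 \sum_{\substack{A\in{\cal A}^\kappa\\ \wgt(A)=\nu+\rho-w\rho}}
 u^{\low(A)}(1+u)^{\negs(A)}\ \in\ \Z_{\geq0}[u].
\eeq
\end{Corollary}

Lastly, let $\delta=(n-1,\ldots,1,0)$. It follows from (\ref{I.1}) that
$P_\lambda(x;1)$ is the monomial symmetric function and that
$P_\lambda(x;-1)=s_\delta(x)\,s_{\lambda-\delta}(x)$. Thus
$m_{\lambda\kappa}(-1)$ is the inverse Kostka number
$K^{-1}_{\lambda\kappa}$, and $m_{\lambda\kappa}(1)$ is the
Littlewood--Richardson coefficient $c^{\,\kappa}_{\delta,\lambda-\delta}$.
Comparing these two values by means of Theorem~\ref{ThmPos} and
(\ref{IV.13}) gives

\begin{Corollary}
Let $\lambda$ and $\kappa$ be partitions with $n$ parts, zeros being
allowed. If all the gaps of $\lambda$ are at least $4$, then
\beq
|K^{-1}_{\lambda\kappa}|\leq c^{\,\kappa}_{\delta,\lambda-\delta}.
\eeq
For $\lambda=2\delta$ and $\kappa=(n,n,(n-1)^{n-4},n-2,n-2)$, however, the
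ratio of the left-hand side to the right-hand side is unbounded as
$n\to\infty$.
\end{Corollary}

\end{document}
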